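# A short proof of non-uniqueness for the two-dimensional hyperdissipative Navier–Stokes equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Li and Tan proved that for $1\le\alpha<3/2$ and $\frac{4\alpha-4}{\gamma}+\frac2p>2\alpha-1$, every smooth divergence-free, mean-free field on $[0,T]\times\mathbb T^2$ can be approximated in $L^1_tL^2_x\cap L^\gamma_tL^p_x$ by $H^\beta_{t,x}$ weak solutions of the Navier–Stokes equations with dissipation $(-\Delta)^\alpha$, with control of the temporal support. We give a short, self-contained proof of the full theorem. The building block is a train of pulses in the single phase $t-x_1/\mu$ crossing a disc. This one function provides both the travelling jet and the temporal intermittency, and the cancellation of the stress reduces to one application of the product rule.

## 1. Introduction

Fix $T,\nu>0$. Put $\mathbb T^2=\mathbb R^2/\mathbb Z^2$ and $Q=[0,T]\times\mathbb T^2$. We consider
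$$\partial_tu+\nu(-\Delta)^\alpha u+\operatorname{div}(u\otimes u)+\nabla P=0,\qquad \operatorname{div}u=0 .$$
A *weak solution* with datum $u^{\rm in}\in L^2(\mathbb T^2)$ is a field $u\in L^2(Q)$, divergence-free at every time, such that
$$\int_{\mathbb T^2}u^{\rm in}\cdot\Phi(0)\,dx=-\int_Q u\cdot\big(\partial_t\Phi-\nu(-\Delta)^\alpha\Phi+(u\cdot\nabla)\Phi\big)\,dx\,dt$$
for all divergence-free $\Phi\in C_c^\infty([0,T)\times\mathbb T^2)$. We write $\operatorname{supp}_t$ for the temporal support, and $\mathscr N_s(E)$ for the closed $s$-neighbourhood of $E$ in $[0,T]$.

**Theorem** (Li–Tan [9, Theorem 1.2]). *Let $1\le\alpha<3/2$, and let $\gamma,p\in[1,\infty]$ satisfy*
$$\delta:=\frac{4\alpha-4}{\gamma}+\frac2p-(2\alpha-1)>0. \tag{1}$$
*There is $\beta\in(0,1)$ such that, for every smooth, divergence-free, mean-free field $\tilde u$ on $Q$ and every $\varepsilon_*>0$, there is a field $u$ with the following properties.*

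1. *$u$ is a mean-free weak solution with datum $\tilde u(0)$.*
2. *$u\in H^\beta_{t,x}\cap L^\gamma_tL^p_x$.*
3. *$\operatorname{supp}_tu\subset\mathscr N_{\varepsilon_*}(\operatorname{supp}_t\tilde u)$.*
4. *$\|u-\tilde u\|_{L^1_tL^2_x}+\|u-\tilde u\|_{L^\gamma_tL^p_x}\le\varepsilon_*$.*

The statement in [9] does not specify the datum. With the datum specified, non-uniqueness follows by applying the theorem to two different fields $\tilde u$ that agree at $t=0$. For $\gamma=\infty$, condition (1) allows every $p$ below the scaling-critical exponent $2/(2\alpha-1)$.

### Previous work

The method is convex integration, due to Nash [11] and, for fluids, to De Lellis and Székelyhidi (see [6]). Buckmaster and Vicol [3] overcame viscosity by spatial intermittency, and Buckmaster, Colombo and Vicol [2] introduced travelling jets. Cheskidov and Luo added temporal intermittency. For $\alpha=1$ they proved non-uniqueness in $L^\gamma_tL^\infty_x$ for $\gamma<2$ [4] and, using accelerating jets, in $C_tL^p(\mathbb T^2)$ for $p<2$ [5]. Li, Qu, Zeng and Zhang [10] treated three dimensions beyond the Lions exponent.

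I know of two proofs of the Theorem. Li and Tan [9] multiply periodic jets by temporal concentration functions with disjoint supports. Du and Li [7] use accelerating jets together with a step that concentrates the stress in time. They also obtain $L^\gamma_tW^{s,p}_x$ bounds, a second range of exponents, and a small set of singular times.

### What is new

The contribution of this paper is the proof. It is simpler in three ways.

* **One phase replaces the periodic jet and its temporal switch.** We localize the amplitude to a disc and send through it a periodic train of pulses $g(t-x_1/\mu)$. A pulse crosses the disc in a time much shorter than the period, so the disc is empty most of the time. This is exactly the temporal intermittency needed for (1). No jet is switched on and off or accelerated, and there are no rationality or integrality conditions. To my knowledge this building block is new.
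* **One identity replaces the oscillation analysis.** Formula (9) below gives both the cancellation of the stress and the $L^2$ bound. The $L^p$ decorrelation lemma and the stationary phase lemma used in [9] are not needed. The oscillation, time-derivative and viscous errors are all controlled by one pointwise bound.
* **The iteration needs little bookkeeping.** We remove one rank-one stress at a time, so different jets need not avoid each other. The amplitudes are mollified square roots of explicit functions. The equation is never mollified, so there is no commutator stress. A single number controls the induction and yields the $H^\beta$ regularity.

Several ingredients are borrowed. Treating rank-one terms successively is Nash's idea [11]. The terms $\mu^{-1}v^2$ and $h$ in (10) are the analogues of the temporal correctors of [2, 3] and of [4]. Cancelling a stress on time average by a localized moving structure also underlies the work of Bruè, Colombo and Kumar [1]. We use no result from these papers. Our only tools are Mikhlin's multiplier theorem and the standard Sobolev embedding and interpolation inequalities.

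## 2. Notation

Since $4\alpha-4<2\alpha-1$, condition (1) forces $p<\infty$. It is an open condition, so after increasing $p$ slightly we may assume $1<p<\infty$. Put
$$L=\partial_t+\nu(-\Delta)^\alpha,\qquad \|f\|_r=\|f\|_{L^r(Q)},\qquad \|f\|_X=\|f\|_{L^1_tL^2_x}+\|f\|_{L^\gamma_tL^p_x}.$$
Note that $\|f\|_1\le\|f\|_X$. The norms $C^n$ are taken in $(t,x)$. Constants $C$ depend only on $\alpha,\gamma,p,\nu,T$, as do the exponents $B$ and $K$ below.

Let $\mathbb P$ be the orthogonal projection onto divergence-free, mean-free fields on $\mathbb T^2$. Define
$$\mathcal Rf=\Delta^{-1}\big(\nabla\mathbb Pf+(\nabla\mathbb Pf)^{\mathsf T}\big).$$
Then $\mathcal Rf$ is symmetric, $\operatorname{div}\mathcal Rf=\mathbb Pf$, and $\mathcal R\mathbb P=\mathcal R$.

Mikhlin's theorem on the torus [8, Theorems 6.2.7 and 4.3.7] states the following. If a symbol $m$ is smooth on $\mathbb R^2\setminus\{0\}$ and $|\xi|^j|\nabla^jm(\xi)|\le1$ for $j\le2$, then $m$, acting on the nonzero Fourier modes, is bounded on $L^r(\mathbb T^2)$ for $1<r<\infty$, with a bound depending only on $r$. Hence $\mathbb P$, $\mathcal R$ and $\mathcal R\partial_i$ are bounded on $L^r$, and
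$$\|\mathcal R(-\Delta)^\alpha f\|_{L^r}\le C_r\,\lambda^{2\alpha-1}\|(1-\lambda^{-2}\Delta)f\|_{L^r}\qquad\text{for all }\lambda\ge1. \tag{2}$$
Indeed, the symbol $m$ of $\mathcal R(-\Delta)^\alpha$ is homogeneous of degree $2\alpha-1\in[1,2)$. So $m(\xi)/(1+4\pi^2|\xi|^2)$ satisfies Mikhlin's condition up to a constant, and that condition is invariant under dilations.

## 3. Removing one rank-one stress

**Lemma.** *There is $B\ge1$ with the following property. Let $N\ge2$, let $e$ be a unit vector, and let $D\subset\mathbb T^2$ be an open disc of radius $1/3$. Let $a\in C_c^\infty([0,T]\times D)$ satisfy $\|a\|_{C^5}\le N$. Then there are a smooth field $w=\mathbb Pw$ and a smooth symmetric tensor $S$ on $Q$ such that $w(0)=0$, $\operatorname{supp}_t(w,S)\subset\operatorname{supp}_ta$, and*
$$Lw+\mathbb P\operatorname{div}(w\otimes w+S)=\mathbb P\operatorname{div}(a^2e\otimes e), \tag{3}$$
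$$\|S\|_1+\|w\|_X\le\frac1N,\qquad \|w\|_2\le\|a\|_2+\frac1N,\qquad \|(w,S)\|_{C^1}\le N^B. \tag{4}$$

**Proof.** Use Cartesian coordinates $(x_1,x_2)$ on $D$, with origin at its centre and $e=(1,0)$. Put $\nabla^\perp=(\partial_2,-\partial_1)$. Any product containing $a$ or one of its derivatives is extended by zero to $Q$. We write $U\lesssim U'$ for $U\le CN^CU'$.

**Step 1. The pulse train.** Let $\epsilon=\frac15\min\{\delta,3-2\alpha\}$. For a large number $\lambda$, put
$$\omega=\lambda^{2\alpha},\qquad A=\lambda^{2\alpha-1+\epsilon},\qquad \mu=\lambda^\epsilon A,\qquad \sigma=\lambda^{3-2\alpha-3\epsilon},\qquad \kappa=\lambda^\epsilon .$$
There will be $\sigma$ pulses per unit time, of duration $1/\omega$ and speed $\mu$. They run in lanes of width $1/\lambda$ and spacing $1/\kappa$, where they have height $A$. The parameters satisfy
$$A^2=\frac{\omega\lambda}{\sigma\kappa},\qquad \lambda^\epsilon\le\kappa\le\lambda,\qquad \lambda^\epsilon\le\sigma\le\lambda^{-2\epsilon}\mu,\qquad \lambda^\epsilon A\le\mu\le\omega. \tag{5}$$
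Also $\lambda\le A\le\lambda^2$ and $1\le\omega/\mu\le\lambda^{1-\epsilon}$. We take $\lambda$ so large that $\mu\ge4\sigma$.

Fix $\theta\in C_c^\infty((0,1))$ with $\int(\theta')^2=1$. For real $1\le m\le n$, let
$$\Theta_{m,n}(s)=(mn)^{-1/2}\sum_{k\in\mathbb Z}\theta\Big(n\Big(s-\frac{k+1/2}{m}\Big)\Big).$$
The summands have disjoint supports. Thus $(\Theta_{m,n}')^2$ has period $1/m$ and mean $1$, and
$$|\Theta_{m,n}^{(j)}|\le C_j\,(n/m)^{1/2}\,n^{j-1}\qquad(j\ge0). \tag{6}$$
On $[0,T]\times D$ define
$$g=\Theta_{\sigma,\omega}'(t-x_1/\mu),\qquad \eta=\Theta_{\kappa,\lambda}(x_2),\qquad \psi=\partial_2\eta .$$
Let $Z_0\subset[0,T]\times D$ be the set where $t-x_1/\mu\in\operatorname{supp}\Theta_{\sigma,\omega}$. Let $Z\subset Z_0$ be the subset where also $x_2\in\operatorname{supp}\Theta_{\kappa,\lambda}$.

Since $|x_1|<1/3$ and $\omega\ge\mu\ge4\sigma$, the $k$-th pulse meets $D$ only at times
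$$t\in\frac{k+1/2}{\sigma}+\Big[-\frac1{3\mu},\frac4{3\mu}\Big]\subset\Big(\frac k\sigma,\frac{k+1}\sigma\Big).$$
These windows are disjoint and do not contain $0$. In particular $g=0$ at $t=0$. Their total length within $[0,T]$ is at most $C\sigma/\mu$.

At a time in one of the windows, $Z_0$ confines $x_1$ to an interval of length $\mu/\omega$. The set $Z$ further confines $x_2$ to a set of measure at most $C\kappa/\lambda$. Hence $|Z_0|\le C\sigma/\omega$ and
$$\|1_Z\|_{L^s_tL^r_x}\le C\Big(\frac\sigma\mu\Big)^{1/s}\Big(\frac{\mu\kappa}{\omega\lambda}\Big)^{1/r}\qquad(1\le s,r\le\infty). \tag{7}$$
By (5), this gives $|Z|\le CA^{-2}$ and $A\|1_Z\|_{L^1_tL^2_x}\le C(\sigma/\mu)^{1/2}\le C\lambda^{-\epsilon}$. The two ratios in (7) equal $\lambda^{4-4\alpha-5\epsilon}$ and $\lambda^{-2+3\epsilon}$, so $A\|1_Z\|_{L^\gamma_tL^p_x}\le C\lambda^{-\delta+4\epsilon}$. In summary,
$$A\|1_Z\|_2\le C,\qquad A\|1_Z\|_X\le C\lambda^{-\epsilon}. \tag{8}$$

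**Step 2. The perturbation and its stress.** Put
$$G(t,x)=\int_0^t\big(g^2(s,x)-1\big)\,ds,\qquad \Psi(x_2)=\int_0^{x_2}\big(\psi^2(s)-1\big)\,ds .$$
By periodicity, $|G|\le1/\sigma\le\lambda^{-\epsilon}$ and $|\Psi|\le1/\kappa\le\lambda^{-\epsilon}$. Since $g$ does not depend on $x_2$,
$$g^2\psi^2-1=\partial_tG+\partial_2(g^2\Psi). \tag{9}$$
Set $b=a^2$, $\phi=ag\eta$, $v=ag\psi$ and $h=G\,\partial_1b$, and define
$$w=\nabla^\perp\phi+\mathbb P\big((\mu^{-1}v^2-h)e\big). \tag{10}$$
Then $w=\mathbb Pw$. Also $w(0)=0$, because $g$ and $G$ vanish at $t=0$.

The operator $\mu^{-1}\partial_t+\partial_1$ annihilates $g\psi$. So the product rule and (9) give
$$\begin{aligned}\partial_t(\mu^{-1}v^2-h)+\partial_1(v^2-b)&=\mu^{-1}g^2\psi^2\,\partial_tb+(g^2\psi^2-1)\,\partial_1b-\partial_th\\&=f+\partial_2F,\end{aligned}$$
where
$$f=\mu^{-1}g^2\psi^2\,\partial_tb-G\,\partial_t\partial_1b-g^2\Psi\,\partial_1\partial_2b,\qquad F=g^2\Psi\,\partial_1b .$$
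Multiply by $e$, apply $\mathbb P$, and use $\operatorname{div}(c\,e\otimes e)=(\partial_1c)e$. This shows that (3) holds with
$$S=(v^2e\otimes e-w\otimes w)-\mathcal R\big[\nabla^\perp\partial_t\phi+(f+\partial_2F)e+\nu(-\Delta)^\alpha w\big]. \tag{11}$$
The nonlocal operators act only in $x$, so $\operatorname{supp}_t(w,S)\subset\operatorname{supp}_ta$.

**Step 3. Estimates for $w$.** By (6), a time derivative of $g$ costs a factor $\omega$, a space derivative of $g$ costs $\omega/\mu\le\lambda^{1-\epsilon}$, and a derivative of $\eta$ costs $\lambda$. Note also that $\nabla^\perp\phi-ve=\eta\nabla^\perp(ag)$. With (5) we get, for $0\le j\le2$,
$$\begin{gathered}|\nabla^jv|+|\nabla^{j+1}\phi|\lesssim\lambda^jA\,1_Z,\qquad |\partial_t\phi|\lesssim\lambda^{2\alpha-1}A\,1_Z,\\ |\nabla^\perp\phi-ve|+\mu^{-1}v^2\lesssim\lambda^{-\epsilon}A\,1_Z,\qquad |h|\lesssim\lambda^{-\epsilon}.\end{gathered} \tag{12}$$
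Since $\mathbb P$ is bounded on $L^2_x$ and $L^p_x$, (8) yields
$$\|w\|_X+\|w-ve\|_2\lesssim\lambda^{-\epsilon},\qquad \|v\|_2\lesssim1. \tag{13}$$
Next, multiply (9) by $b$ and integrate by parts. As $g^2$ has integral at most $C$ over $[0,T]\times D$,
$$\|v\|_2^2-\|a\|_2^2=\int_D(bG)(T,x)\,dx-\int_Q\big(G\,\partial_tb+g^2\Psi\,\partial_2b\big)\lesssim\lambda^{-\epsilon}.$$
Together with (13), this gives
$$\|w\|_2-\|a\|_2\lesssim\lambda^{-\epsilon/2}. \tag{14}$$

**Step 4. Estimate for $S$.** By (13), $\|v^2e\otimes e-w\otimes w\|_1\lesssim\lambda^{-\epsilon}$.

For the other term in (11), take $r=1+\epsilon/8$ and write $w=\mathbb P(V-he)$ with $V=\nabla^\perp\phi+\mu^{-1}v^2e$. Apply (2) to $V$, and apply it to $he$ with $1$ in place of $\lambda$. The $L^r(Q)$ norm of $\mathcal R[\cdots]$ is then at most $C\|Y\|_r$, where
$$Y=|\partial_t\phi|+\lambda^{2\alpha-1}|(1-\lambda^{-2}\Delta)V|+|f|+|F|+|(1-\Delta)h| .$$
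We claim the pointwise bound
$$Y\lesssim\lambda^{-\epsilon}\,\Gamma,\qquad\text{where}\quad \Gamma=1+\frac\omega\sigma1_{Z_0}+A^21_Z .$$

* By (12) and $\mu\ge A$, the first two terms of $Y$ are $\lesssim\lambda^{2\alpha-1}A\,1_Z=\lambda^{-\epsilon}A^21_Z$.
* For $f$ and $F$, use $g^2+g^2\psi^2\le C\Gamma$ and $\mu^{-1},|G|,|\Psi|\le\lambda^{-\epsilon}$.
* For $h=G\,\partial_1b$, note that $\partial_2G=0$. Since $\partial_1(g^2)=-\mu^{-1}\partial_t(g^2)$ and $g$ vanishes at $t=0$, we have $\partial_1G=-g^2/\mu$. Hence $|\partial_1G|+|\partial_1^2G|\le C\omega\mu^{-2}\Gamma\le C\lambda^{-\epsilon}\Gamma$.

This proves the claim. Now $\|\Gamma\|_1\le C$ and $\Gamma\le3A^2\le3\lambda^4$, so $\|\Gamma\|_r\le C\lambda^{4(r-1)}=C\lambda^{\epsilon/2}$. Therefore
$$\|S\|_1\lesssim\lambda^{-\epsilon/2}. \tag{15}$$

**Step 5. Choice of $\lambda$.** The functions $g,\eta,\psi,G,\Psi$ have $C^5$ norms at most $C\lambda^C$ on $[0,T]\times D$. So
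$$\|\phi\|_{C^5}+\|(v,h,V,F)\|_{C^4}+\|f\|_{C^3}\lesssim\lambda^C.$$
Since $W^{1,3}(\mathbb T^2)\subset C^0(\mathbb T^2)$, the operators $\mathbb P,\mathcal R,\mathcal R\partial_i$ are bounded from $C^1_x$ to $C^0_x$. Likewise, by (2), $\mathcal R(-\Delta)^\alpha$ is bounded from $C^3_x$ to $C^0_x$. All of them commute with derivatives. Thus (10) and (11) give $\|(w,S)\|_{C^1}\lesssim\lambda^C$.

Take $\lambda=N^n$, with $n$ large depending only on $\alpha,\gamma,p,\nu,T$. As $N\ge2$, the bounds (13)–(15) give the first two inequalities of (4). The $C^1$ bound gives the third for a suitable $B$. ∎

## 4. Removing the whole stress

Call $(u,R)$ a *Reynolds pair* if $u=\mathbb Pu$ is a smooth field on $Q$, $R$ is a smooth symmetric tensor, and
$$Lu+\mathbb P\operatorname{div}(u\otimes u+R)=0. \tag{16}$$

**Proposition.** *There is $K\ge2$ with the following property. If $M\ge2$ and $(u,R)$ is a Reynolds pair with $\|(u,R)\|_{C^1}\le M$, then there is a Reynolds pair $(u',R')$ such that*
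$$\|(u',R')\|_{C^1}\le M^K,\qquad \|R'\|_1+\|u'-u\|_X\le\frac CM,\qquad \|u'-u\|_2^2\le C\Big(\|R\|_1+\frac1M\Big).$$
*Moreover $u'(0)=u(0)$ and $\operatorname{supp}_t(u',R')\subset\mathscr N_{1/M}(\operatorname{supp}_t(u,R))$.*

**Proof.** Let $\xi_1,\xi_2,\xi_3$ be unit vectors at mutual angles $2\pi/3$. The matrices $\xi_k\otimes\xi_k$ form a basis of the symmetric matrices, and their sum is $\frac32I$. Write
$$R=\sum_k\rho_k\,\xi_k\otimes\xi_k,\qquad c_k=\rho_k-\min\{\rho_1,\rho_2,\rho_3\}.$$
Then $R-\sum_kc_k\,\xi_k\otimes\xi_k$ is a scalar function times $I$. Also $0\le c_k\le C|R|$, and $c_k$ is $CM$-Lipschitz.

Extend $c_k$ to $t<0$ and $t>T$ by its values at $0$ and $T$. Let $d_k$ be the space-time mollification of $\sqrt{c_k}$ at scale $\ell=M^{-4}$. We have $\sqrt{c_k}\le CM^{1/2}$ and $|d_k-\sqrt{c_k}|\le C(M\ell)^{1/2}$. So on $Q$,
$$|d_k^2-c_k|\le C/M,\qquad \|d_k\|_{C^5}\le CM^{21},\qquad \operatorname{supp}_td_k\subset\mathscr N_{1/M}(\operatorname{supp}_tR).$$

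Fix finitely many smooth functions $\chi_i$ on $\mathbb T^2$ with $\sum_i\chi_i^2=1$, each compactly supported in an open disc of radius $1/3$. List the pairs $(\chi_id_k,\xi_k)$ as $(a_j,e_j)$, $1\le j\le J$, where $J$ is an absolute constant. Let $E$ be the traceless part of $R-\sum_ja_j^2\,e_j\otimes e_j$. Then $E$ is smooth, and
$$|E|\le C/M,\qquad \|a_j\|_2^2\le C(\|R\|_1+1/M).$$

Choose $N_0=M^C\ge M$ so that $\|a_j\|_{C^5}\le N_0$ for all $j$, and put $N_j=N_{j-1}^{B+1}$. For $1\le j\le J$, apply the Lemma to $(a_j,e_j)$ with $N=N_j$ to get $(w_j,S_j)$. Set $w_0=u$ and
$$u'=\sum_{j=0}^Jw_j,\qquad R'=E+\sum_{j=1}^JS_j-\sum_{0\le i<j\le J}(w_i\otimes w_j+w_j\otimes w_i).$$
Add the $J$ equations (3) to (16). Since $\mathbb P\operatorname{div}$ annihilates scalar functions times $I$, the result says that $(u',R')$ is a Reynolds pair.

For $0\le i<j\le J$, (4) gives
$$\|w_i\otimes w_j\|_1\le\|w_i\|_\infty\|w_j\|_X\le N_{j-1}^B/N_j\le1/M .$$
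Hence $\|R'\|_1\le C/M$. The bounds on $u'-u$, the initial value and the support property follow by summing the conclusions of the Lemma. Finally, $\|(u',R')\|_{C^1}\le CN_J^{2B}\le M^K$ for a fixed $K$. ∎

## 5. Proof of the Theorem

Start from the Reynolds pair
$$u_0=\tilde u,\qquad R_0=-\tilde u\otimes\tilde u-\mathcal RL\tilde u,$$
whose temporal support is that of $\tilde u$. Take $M_0\ge\max\{2,\|(u_0,R_0)\|_{C^1}\}$ and put $M_{q+1}=M_q^K$. The Proposition gives Reynolds pairs $(u_q,R_q)$ with $u_q(0)=\tilde u(0)$ and
$$\|(u_q,R_q)\|_{C^1}\le M_q,\qquad \|R_{q+1}\|_1+\|u_{q+1}-u_q\|_X\le C/M_q .$$
For $q\ge1$ it also gives
$$\|u_{q+1}-u_q\|_2\le CM_{q-1}^{-1/2},\qquad \|u_{q+1}-u_q\|_{H^1_{t,x}}\le CM_{q+1}=CM_{q-1}^{K^2}.$$
Let $\beta=1/(4K^2)$, which depends on neither $\tilde u$ nor $\varepsilon_*$. By interpolation,
$$\|u_{q+1}-u_q\|_{H^\beta_{t,x}}\le CM_{q-1}^{-(1-\beta)/2+1/4}\le CM_{q-1}^{-1/8}.$$
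Thus $u_q$ converges in $H^\beta_{t,x}\cap X$ to a field $u$. This proves property 2.

The increments are summable in $L^1_tL^2_x$, so $u_q(t)$ converges in $L^2(\mathbb T^2)$ for almost every $t$. We take $u(t)$ to be this limit when it exists, and $0$ otherwise. Then $u(t)$ is divergence-free and mean-free for every $t$.

Test (16) against a divergence-free $\Phi\in C_c^\infty([0,T)\times\mathbb T^2)$. The projection can be dropped, because $\Phi-\mathbb P\Phi$ is constant in $x$. We have $u_q(0)=\tilde u(0)$, $u_q\to u$ in $L^2(Q)$ and $R_q\to0$ in $L^1(Q)$. Integrating by parts and passing to the limit proves property 1.

Finally, $\sum_q1/M_q\le2/M_0$, so
$$\operatorname{supp}_tu\subset\mathscr N_{2/M_0}(\operatorname{supp}_t\tilde u),\qquad \|u-\tilde u\|_X\le C/M_0 .$$
Taking $M_0$ large proves properties 3 and 4. ∎

## 6. The other endpoint

The same proof gives the Theorem with (1) replaced by
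$$\delta:=\frac{2\alpha}\gamma+\frac{2\alpha-2}p-(2\alpha-1)>0 .$$
This is the second range of Du and Li [7] for $s=0$, which they treat by a separate construction. It contains $L^\gamma_tL^\infty_x$ for every $\gamma<2\alpha/(2\alpha-1)$.

Define $\epsilon,\omega,A$ as before, using the new $\delta$, and take
$$\mu=\omega,\qquad \sigma=\lambda^\epsilon,\qquad \kappa=\lambda^{3-2\alpha-3\epsilon}.$$
The relations (5) still hold. Now (7) gives $A\|1_Z\|_{L^\gamma_tL^p_x}\le C\lambda^{-\delta+2\epsilon}$, so (8) holds too. If $p<\infty$, nothing else changes.

If $p=\infty$, replace the $L^p_x$ bound for $\mathbb P$ in Step 3 by the Gagliardo–Nirenberg bound
$$\|\mathbb Pz\|_{L^\infty}\le C\|z\|_{L^r}^{1-2/r}\|z\|_{W^{1,r}}^{2/r},\qquad r=16/\epsilon .$$
Apply it to $z=\mu^{-1}v^2e$ using (12), and to $z=he$ using $|\nabla h|\lesssim\lambda^{-\epsilon}\Gamma\lesssim\lambda^{4-\epsilon}$. The loss is at most a factor $\lambda^{8/r}=\lambda^{\epsilon/2}$. Hence $\|w\|_X\lesssim\lambda^{-\epsilon/2}$, which suffices for Step 5.
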